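\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\op}{_{\mathrm{op}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sample Covariance Matrices with Few Moments:\\ Optimal Operator Norm Bounds without Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sample covariance matrix $\widehat\Sigma$ of $n$ isotropic observations in $\R^p$ has operator norm error at least of order $\sqrt{p/n}$. For general distributions, matching upper bounds have required more than four moments of the one-dimensional marginals. We show that if the observations have length $O(\sqrt p)$, then $q$ moments suffice for every $q>2$. More generally, the logarithm in Rudelson's inequality can be deleted whenever $q>2$, although it is necessary at $q=2$. For observations of unbounded length, we obtain the optimal rate for every $2<q\le4$. This removes the factor $\log^4(n/p)$ from a theorem of Tikhomirov, and it determines the order of the expected error for every isotropic distribution with bounded fourth moments. The bounds are dimension-free, and the second one extends to sample moment tensors of any order. We also give a consequence for randomized matrix multiplication.
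\end{abstract}

\section{Introduction}
Let $X,X_1,\dots,X_n\in\R^p$ be i.i.d.\ random vectors, let $\Sigma=\E[XX^\top]$, and let $\widehat\Sigma=\frac1n\sum_{i=1}^nX_iX_i^\top$. A long-standing question in high-dimensional probability asks which assumptions make the error
$$\Delta_n=\|\widehat\Sigma-\Sigma\|\op$$
as small as it is for Gaussian data. With no assumptions beyond second moments, and with $M=\E\max_{i\le n}\|X_i\|_2^2$, the method of Rudelson \cite{R99,RV07} gives
\begin{equation}\label{eq:rud}
\E\Delta_n\ \lesssim\ \sqrt{\frac{\|\Sigma\|\op M\log(2n)}{n}}+\frac{M\log(2n)}{n}.
\end{equation}
The logarithm cannot be dropped in general. If $X$ is uniform on $\{\sqrt p\,e_1,\dots,\sqrt p\,e_p\}$ and $n=p$, then $\|\widehat\Sigma\|\op$ is the largest load when $p$ balls are thrown into $p$ bins, which diverges.

Vershynin \cite{V12} conjectured that finitely many moments of the marginals $\ip Xu$ are enough to make $n\asymp p$ observations sufficient. Tikhomirov \cite{T18} proved this for every order $q>2$. When $\Sigma=I_p$, the marginals have bounded $q$th moments, and $n\ge2p$, he showed that with probability at least $1-1/p$,
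\begin{equation}\label{eq:tik}
\Delta_n\ \lesssim\ \frac1n\max_{i\le n}\|X_i\|_2^2+\Big(\frac pn\Big)^{1-\frac2q}\log^4\Big(\frac np\Big)+\Big(\frac pn\Big)^{1-\frac{2}{q\wedge4}}.
\end{equation}
For $q>4$, the last two terms are of the optimal order $\sqrt{p/n}$. For $q\le4$, the optimal rate was left undetermined, in two respects. First, the factor $\log^4(n/p)$ is present even at $q=4$, the moment order in the Bai--Yin theorem \cite{BY93}. Second, when $q<4$ and $\|X\|_2\lesssim\sqrt p$, the bound \eqref{eq:rud} has the right power of $n$ and an extra logarithm, whereas \eqref{eq:tik} gives the right sample size and a slower power of $n$. This paper resolves both points.

\subsection{Contributions}
Suppose that $\|\ip Xu\|_{L_q}\le L$ for all unit vectors $u$. Our first result states that for every $q>2$,
\begin{equation}\label{eq:i1}
\E\Delta_n\ \le\ C_q\Big(L\sqrt{M/n}+M/n\Big).
\end{equation}
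In particular, if $\Sigma=I_p$ and $\|X\|_2\lesssim\sqrt p$, then $n\asymp p/\epsilon^2$ observations give error $\epsilon$. This is the Gaussian sample size, and it is reached with any number of moments above two. Our second result states that for $2<q\le4$ and $n\ge p$,
\begin{equation}\label{eq:i2}
\E\Delta_n\ \le\ C_q\Big(M/n+L^2(p/n)^{1-2/q}\Big),
\end{equation}
where $p$ may be replaced by an effective rank. Both bounds are optimal, as shown in Section~\ref{sec:cov}.

The strategy has a parallel in the analysis of the bootstrap by Lopes, Erichson and Mahoney \cite{LEM}. They study a supremum of quadratic forms by first \emph{localizing the maximizer} to indices that are not too small, and discretizing only afterwards. They also control sample covariance matrices, following \cite{RV07}, by solving a quadratic inequality. We apply two similar steps to submatrices of the Gram matrix. Localization produces an eigenvector with no small coordinates, which can then be rounded to an integer vector. The main new ingredient is Lemma~\ref{lem:grow}, which builds up the support of this eigenvector from a single observation, in batches. It leads to a union bound that loses only a constant factor per observation.

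\subsection{Related work}
The closest work is \cite{T18}, and we borrow from it the idea of coloring the observations so that those of equal color have small inner products. It was preceded by the results of Bourgain \cite{B99} and Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT} on log-concave vectors. The separate treatment of large and small marginals, and the use of the off-diagonal part of the Gram matrix, go back to those papers. Finite moment assumptions were studied in \cite{V12,MP14,GLPT}, and in \cite{SV13} under a condition on projections of all ranks. For the smallest eigenvalue alone, the rate $\sqrt{p/n}$ is known under four moments \cite{O16,Y14}.

Dimension-free bounds of optimal order were proved by Koltchinskii and Lounici \cite{KL17} in the Gaussian case. They were extended to $q>4$ by Abdalla and Zhivotovskiy \cite{AZ}; see also \cite{JMSW}. We are not aware of an earlier proof of \eqref{eq:i1} or \eqref{eq:i2} for any $q\le4$.

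For moments of order $m>2$, the bound of Gu\'edon and Rudelson \cite{GR07} contains a logarithm, which Vershynin \cite{V11} removed from the sample size by assuming $4m$ moments. Sharp dimension-free tensor bounds are known for sub-Gaussian vectors \cite{Z24,ACS}, and recent results on discretizing $L_p$ norms appear in \cite{DKM}. Our use of Gaussian perturbations and the variational formula for entropy follows \cite{CG17,O16,Z24}, although the proof of \eqref{eq:i1} requires many noise levels at once. Lastly, choosing a subset to maximize a normalized density is a familiar device in extremal graph theory \cite{ES70}.

\paragraph{Outline.} Section~\ref{sec:main} states the main results. Sections~\ref{sec:cov} and~\ref{sec:nla} apply them to covariance estimation and to sketching. The proofs follow the references.

\paragraph{Notation and conventions.} We write $[n]=\{1,\dots,n\}$, $a\vee b=\max\{a,b\}$, $a\wedge b=\min\{a,b\}$ and $a_+=a\vee0$. The Frobenius norm is $\|\cdot\|_F$, and $B_I$ is the principal submatrix of $B$ indexed by $I$. The variables $\ve_1,\dots,\ve_n$ are independent random signs, independent of everything else. The constant $C$ may change between occurrences, and it never depends on $n$, $p$ or the law of $X$.

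\section{Main results}\label{sec:main}
\begin{assumption}[Marginal moments]\label{A}
There are numbers $q>2$ and $L>0$ such that $\E|\ip Xu|^q\le L^q$ whenever $\|u\|_2\le1$.
\end{assumption}

\paragraph{Remarks.} The vector $X$ need not be centered, and its coordinates may be arbitrarily dependent. For an integer $m\ge2$, define
$$M_m=\E\max_{i\le n}\|X_i\|_2^m,\qquad \Delta_{n,m}=\sup_{\|u\|_2\le1}\Big|\frac1n\sum_{i=1}^n\ip{X_i}u^m-\E\ip Xu^m\Big|,$$
so that $M_2=M$ and $\Delta_{n,2}=\Delta_n$.

\begin{theorem}\label{thm:1}
Suppose that Assumption~\ref{A} holds. Then there is a constant $C$ depending only on $q$ such that, for every $n\ge1$,
$$\E\Delta_n\ \le\ C\Big(L\sqrt{\frac Mn}+\frac Mn\Big).$$
\end{theorem}

\begin{theorem}\label{thm:2}
Let $m\ge2$ be an integer, and suppose that Assumption~\ref{A} holds with $m<q\le2m$. Let $r\ge1$ satisfy $(\E\|X\|_2^q)^{1/q}\le L\sqrt r$. Then there is a constant $C$ depending only on $(m,q)$ such that, for every $n\ge r$,
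$$\E\Delta_{n,m}\ \le\ C\Big(\frac{M_m}{n}+L^m\Big(\frac rn\Big)^{1-m/q}\Big).$$
\end{theorem}

\paragraph{Remarks.} By Minkowski's inequality, $r=p$ is always allowed. If $\|\ip Xu\|_{L_q}\le\lambda\|\ip Xu\|_{L_2}$ for all $u$, then we may also take $L=\lambda\|\Sigma\|\op^{1/2}$ and $r=\operatorname{tr}(\Sigma)/\|\Sigma\|\op$. Larger values of $q$ are covered by the case $q=2m$, which gives the rate $\sqrt{r/n}$.

It may help to describe informally how the logarithms are avoided. The obstacle is a set of $k$ observations that all have large inner products with one direction. Each observation can be chosen in about $n/k$ ways. If the direction were fixed in advance, then the chance that an inner product exceeds $C(n/k)^{1/q}$ would offset this count. However, the direction depends on the data. Approximating it from a subsample leaves the choice of the subsample unpaid for, so the subsample must be smaller than $k$ by a logarithmic factor, which weakens the approximation. Instead, we enlarge the subsample gradually. Once it has $j$ members, each new member has an inner product with the current direction that falls short of the target by only a factor of order $\sqrt{j/k}$. These losses multiply to $e^{O(k)}$, which a constant in the threshold absorbs.

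\section{Application to covariance estimation}\label{sec:cov}
\subsection{The exact order of the error}
Theorem~\ref{thm:1} allows moments of the length to be traded against moments of the marginals.

\begin{corollary}\label{cor:trade}
Suppose that Assumption~\ref{A} holds, and let $s>2$ satisfy $\frac1q+\frac1s<\frac12$. If $R_s=(\E\|X\|_2^s)^{1/s}$, then $\E\Delta_n\le C(LR_s/\sqrt n+M/n)$, where $C$ depends only on $(q,s)$.
\end{corollary}

On the boundary $\frac1q+\frac1s=\frac12$, Theorem~\ref{thm:2} covers the point $q=s=4$, and the coordinate example rules out $(q,s)=(2,\infty)$. We do not address the rest of the boundary. For isotropic vectors, the upper bounds are matched for each individual distribution.

\begin{corollary}\label{cor:iso}
Let $p\ge2$ and $\Sigma=I_p$. Then $\E\Delta_n\ge c(\sqrt{p/n}+M/n)$ for an absolute constant $c>0$. If Assumption~\ref{A} holds with $q=4$, then
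$$\E\Delta_n\ \asymp\ \sqrt{p/n}+M/n\qquad\text{for all }n\ge1,$$
with constants depending only on $L$. The same is true for any $q>2$ if $\|X\|_2^2\le Kp$ almost surely, with constants depending only on $(q,L,K)$.
\end{corollary}

\subsection{Optimality below four moments}
The next example shows that the second term in \eqref{eq:i2} cannot be replaced by one of smaller order, however large a constant is placed in front of $M/n$.

\begin{proposition}\label{prop:low}
Let $2<q\le4$, $p\ge2$ and $1\le a\le n/p$. There is a distribution satisfying Assumption~\ref{A} with $L=2$ for which
$$\E\Delta_n\ \ge\ \tfrac13\max\Big\{\sqrt a\,\frac Mn,\ a^{\frac12-\frac2q}\Big(\frac pn\Big)^{1-\frac2q}\Big\}.$$
\end{proposition}

\section{Application to randomized numerical linear algebra}\label{sec:nla}
Let $A\in\R^{d\times p}$ have nonzero rows $a_1,\dots,a_d$. Length-squared sampling draws row $j$ with probability $\|a_j\|_2^2/\|A\|_F^2$ and rescales it to have length $\|A\|_F/\sqrt n$. Stacking $n$ independent draws gives a sketch $\tilde A$ with $\E[\tilde A^\top\tilde A]=A^\top A$. Define
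$$L_q(A)=\sup_{\|u\|_2\le1}\Big(\sum_{j=1}^d\big(\|A\|_F/\|a_j\|_2\big)^{q-2}|\ip{a_j}u|^q\Big)^{1/q},$$
which equals $\|A\|\op$ when $q=2$. Since $M=\|A\|_F^2$ here, Theorem~\ref{thm:1} gives, for every $q>2$,
$$\E\|\tilde A^\top\tilde A-A^\top A\|\op\ \le\ C\Big(\frac{L_q(A)\|A\|_F}{\sqrt n}+\frac{\|A\|_F^2}{n}\Big).$$
Thus, if $L_q(A)\lesssim\|A\|\op$, then relative error $\epsilon\in(0,1)$ is achieved with a sketch size of order $\epsilon^{-2}\|A\|_F^2/\|A\|\op^2$. The general guarantee in \cite{RV07} requires an additional logarithmic factor.

\newpage
\begin{center}\large SUPPLEMENTARY MATERIAL\end{center}
\appendix

\section{Outline for the proofs}
By rescaling, we assume $L=1$ in the proofs of both theorems. For real $K\ge0$, put
$$R=\max_{i\le n}\|X_i\|_2,\qquad F(K)=\max_{I\subset[n],\ |I|\le K}\Big\|\sum_{i\in I}X_iX_i^\top\Big\|\op .$$
The large values of the marginals are controlled by the following bound.

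\begin{proposition}\label{prop:key}
Suppose that Assumption~\ref{A} holds with $L=1$, and that $\E\|X\|_2^q\le\rho^{q/2}$ for some $\rho\ge1$. Let $\nu,\delta\in(0,1)$. Then there is a constant $C$ depending only on $(q,\nu,\delta)$ such that, with probability at least $1-\delta$,
$$F(K)\ \le\ C\big(R^2+n^{2/q}K^{1-2/q}\big)\qquad\text{for all real }K\ge\rho^\nu .$$
\end{proposition}

This is proved in Appendix~\ref{app:key}. The remaining values of the marginals are handled by adding Gaussian noise to $u$, at many scales for Theorem~\ref{thm:1} (Appendix~\ref{app:1}) and at one scale for Theorem~\ref{thm:2} (Appendix~\ref{app:2}). Appendix~\ref{app:cor} proves the results of Section~\ref{sec:cov}, and Appendix~\ref{app:bg} lists the standard facts that we use.

\section{Proof of Proposition~\ref{prop:key}: localizing the maximizer}\label{app:key}
Define
$$\alpha=\frac14-\frac1{2q},\qquad \kappa=\rho^\nu,\qquad \chi=\Big\lceil\frac1{2\alpha\nu}\Big\rceil,\qquad h=(2n/\delta)^{1/q}\kappa^\alpha,$$
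and let $c_0\in(0,1/2)$ solve $(2c_0)^{2\alpha}=1/32$. Let $H$ be the $n\times n$ matrix with $H_{ij}=\ip{X_i}{X_j}$ for $i\ne j$, and zeros on the diagonal. Since the Gram matrix of $(X_i)_{i\in I}$ has the same norm as $\sum_{i\in I}X_iX_i^\top$, we have
\begin{equation}\label{eq:gram}
\Big\|\sum_{i\in I}X_iX_i^\top\Big\|\op\le R^2+\|H_I\|\op .
\end{equation}

For an integer $k\ge1/c_0$ and a number $\theta>0$, a \emph{$(k,\theta)$-chain} consists of nested sets $J_0\subset\dots\subset J_S\subset[n]$ with sizes $1=j_0<\dots<j_S$, and nonzero integers $(b_i)_{i\in J_S}$, such that:
\begin{enumerate}
\item[(a)] $c_0k<j_S\le k$, and for $s<S$ we have $j_{s+1}\le2j_s$ and $j_s\le\sqrt{2/\alpha}\,2^{(s-S)/2}k$;
\item[(b)] $\sum_{i\in J_S}b_i^2\le2k/\alpha$;
\item[(c)] the element $i_0$ of $J_0$ satisfies $\|X_{i_0}\|_2>\theta$;
\item[(d)] for $s<S$, the vector $w_s=\sum_{i\in J_s}b_iX_i$ satisfies
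$$|\ip{X_i}{w_s}|>\frac{\alpha\theta}8\sqrt{\frac{j_s}k}\,\|w_s\|_2\qquad\text{for all }i\in J_{s+1}\setminus J_s .$$
\end{enumerate}
We first derive the proposition from Lemmas~\ref{lem:color}--\ref{lem:count}, which are proved afterwards.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $k_0=\lceil1/(2\alpha\nu c_0)\rceil$, which is at least $1/c_0$. For a constant $A\ge k_0(2/\delta)^{1/q}$ to be chosen, put
$$\theta_k=A\,n^{1/q}(k\vee\kappa)^\alpha k^{\alpha-1/2}.$$
Since $q/2-1=2q\alpha$, we have $n/(k\theta_k^q)=A^{-q}(k/(k\vee\kappa))^{q\alpha}\le1$. If $k\ge k_0$, then $q\alpha c_0k\ge q/(2\nu)$, and hence
$$\rho^{q/2}\Big(\frac k{k\vee\kappa}\Big)^{q\alpha c_0k}\le\Big(\frac{\kappa k}{k\vee\kappa}\Big)^{q/(2\nu)}\le k^{q/(2\nu)}.$$
By Lemma~\ref{lem:count}, a $(k,\theta_k)$-chain therefore exists with probability at most $(CA^{-qc_0})^k$, where $C$ depends only on $(q,\nu)$. Choose $A$ so that these bounds sum to at most $\delta/2$ over $k\ge k_0$. With probability at least $1-\delta$, there is no such chain for any $k\ge k_0$, and the coloring in Lemma~\ref{lem:color} exists. We work on this event.

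Fix $K\ge\kappa$ and write $F=F(K)$, so that $F\ge R^2$. Among the nonempty monochromatic sets of size at most $K$, let $I$ maximize $\|H_I\|\op/|I|^\alpha$. Write $k=|I|$ and $\mu=\|H_I\|\op$. We claim that
\begin{equation}\label{eq:claim}
\mu\le A\sqrt F\,n^{1/q}K^\alpha k^\alpha .
\end{equation}
If $k<k_0$, this follows from $\mu\le k\,hR$. Suppose that $k\ge k_0$ and that \eqref{eq:claim} fails. Since $K\ge k\vee\kappa$, we then have $\mu>\theta_k\sqrt{Fk}$. Also, the choice of $I$ gives $\|H_J\|\op\le\mu(|J|/k)^\alpha$ for all $J\subset I$. Lemma~\ref{lem:grow} now produces a $(k,\theta_k)$-chain, which is a contradiction.

By \eqref{eq:claim} and the choice of $I$, every monochromatic set $I'$ of size at most $K$ satisfies $\|H_{I'}\|\op\le A\sqrt F\,n^{1/q}K^{2\alpha}$. Splitting an arbitrary set by color and using \eqref{eq:gram}, we obtain
$$F\le\chi R^2+\chi A\,n^{1/q}K^{2\alpha}\sqrt F .$$
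Solving this quadratic inequality gives $F\le2\chi R^2+\chi^2A^2n^{2/q}K^{4\alpha}$, and $4\alpha=1-2/q$.
\end{proof}

\subsection{Coloring the observations}
The following argument is adapted from \cite{T18}.

\begin{lemma}\label{lem:color}
With probability at least $1-\delta/2$, the set $[n]$ can be colored with $\chi$ colors so that $|H_{ij}|\le hR$ whenever $i$ and $j$ have the same color.
\end{lemma}
\begin{proof}
For $j<i$, call $j$ a neighbor of $i$ if $|\ip{X_i}{X_j}|>h\|X_j\|_2$. In the order $i=1,\dots,n$, give $i$ the smallest positive integer that is not the color of one of its neighbors. Indices of equal color then satisfy $|H_{ij}|\le hR$.

Let $N_t$ be the number of indices of color $t$. An index $i$ of color $2$ has $\|X_i\|_2>h$, so $\E N_2\le nh^{-q}\rho^{q/2}$. An index of color $t+1$ has a neighbor of color $t$. The color of $j$ depends only on $X_1,\dots,X_j$, and given these vectors, $j$ is a neighbor of a fixed $i>j$ with probability at most $h^{-q}$. Hence $\E N_{t+1}\le nh^{-q}\,\E N_t$, and
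$$\E N_{\chi+1}\le\rho^{q/2}(nh^{-q})^\chi=\rho^{q/2}\kappa^{-q\alpha\chi}(\delta/2)^\chi\le\delta/2 .$$
If the color $\chi+1$ is not used, then no larger color is used.
\end{proof}

\subsection{Growing a chain}
The next lemma is deterministic.

\begin{lemma}\label{lem:grow}
Let $I\subset[n]$ have size $k\ge1/c_0$, let $\mu=\|H_I\|\op$, and let $F\ge\|\sum_{i\in I}X_iX_i^\top\|\op$. Suppose that $\mu>\theta\sqrt{Fk}$ and
\begin{equation}\label{eq:local}
\|H_J\|\op\le\mu(|J|/k)^\alpha\qquad\text{for all }J\subset I .
\end{equation}
Then a $(k,\theta)$-chain exists.
\end{lemma}
\begin{proof}
Let $y\in\R^I$ be a unit vector with $H_Iy=\pm\mu y$, and put $\eta=\sqrt{\alpha/(2k)}$.

\emph{Step 1: no coordinate of $y$ is small.} Let $y'$ be $y$ with its $i$th coordinate set to zero. Because $H_{ii}=0$, we have $y'^\top H_Iy'=\pm\mu(1-2y_i^2)$. Applying \eqref{eq:local} to $I\setminus\{i\}$ gives
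$$1-2y_i^2\le(1-1/k)^\alpha\le1-\alpha/k,$$
so $|y_i|\ge\eta$ for all $i\in I$. Define the nonzero integers $b_i=\operatorname{sign}(y_i)\lfloor|y_i|/\eta\rfloor$. They satisfy $|y_i|/(2\eta)\le|b_i|\le|y_i|/\eta$, which implies (b).

\emph{Step 2: small sets expand.} For $J\subset I$, let $\omega(J)=\sum_{i\in J}y_i^2$. Fix a nonempty $J$ with $|J|\le c_0k$, and abbreviate $\omega=\omega(J)$. Let $b_J\in\R^I$ agree with $b$ on $J$ and vanish elsewhere, and put
$$w=\sum_{i\in J}b_iX_i,\qquad z=H_Ib_J,\qquad G=\Big\{i\in I\setminus J:\ |z_i|>\frac{\mu\omega}{4\eta}|y_i|\Big\}.$$
Note that $\|b_J\|_2\le\sqrt\omega/\eta$, and that $z_i=\ip{X_i}w$ for $i\notin J$. The eigenvector equation gives
$$|\ip yz|=\mu\ip y{b_J}\ge\frac{\mu\omega}{2\eta}.$$
The indices outside $G\cup J$ contribute at most $\mu\omega/(4\eta)$ to this inner product. Therefore
$$\frac{\mu\omega}{4\eta}\le\Big|\sum_{i\in G\cup J}y_iz_i\Big|\le\sqrt{\omega(G\cup J)}\ \|H_{G\cup J}\|\op\,\frac{\sqrt\omega}{\eta}.$$
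If $|G|<|J|$, then \eqref{eq:local} bounds $\|H_{G\cup J}\|\op$ by $\mu(2c_0)^\alpha=\mu/\sqrt{32}$. We conclude that
\begin{equation}\label{eq:dich}
|G|\ge|J|\qquad\text{or}\qquad\omega(G\cup J)\ge2\omega(J).
\end{equation}
Furthermore, $\|w\|_2\le\sqrt{F\omega}/\eta$ and $\omega\ge\eta^2|J|$. Hence every $i\in G$ satisfies
\begin{equation}\label{eq:gain}
|\ip{X_i}w|>\frac{\mu\omega}4\ge\frac{\mu\eta\sqrt\omega}{4\sqrt F}\|w\|_2\ge\frac{\mu\eta^2\sqrt{|J|}}{4\sqrt F}\|w\|_2\ge\frac{\alpha\theta}8\sqrt{\frac{|J|}k}\,\|w\|_2 .
\end{equation}

\emph{Step 3: iteration.} Choose $i_0$ with $|y_{i_0}|\ge k^{-1/2}$, and let $J_0=\{i_0\}$. Since
$$\mu|y_{i_0}|=\Big|\Big\langle X_{i_0},\sum_{i\ne i_0}y_iX_i\Big\rangle\Big|\le\sqrt F\,\|X_{i_0}\|_2,$$
property (c) holds. As long as $j_s=|J_s|\le c_0k$, apply Step 2 with $J=J_s$. Form $J_{s+1}$ by adding $j_s$ elements of $G$ if $|G|\ge j_s$, and by adding all of $G$ otherwise. By \eqref{eq:dich}, the set grows at each step, and the product $j_s\,\omega(J_s)$ at least doubles. The process stops at some $S$ with $c_0k<j_S\le2c_0k\le k$. Since $j_S\,\omega(J_S)\le k$, we have
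$$\eta^2j_s^2\le j_s\,\omega(J_s)\le2^{s-S}k,$$
which gives (a). Property (d) is \eqref{eq:gain}.
\end{proof}

\subsection{Bounding the probability of a chain}
\begin{lemma}\label{lem:count}
There is a constant $C$ depending only on $q$ such that, if $\theta^q\ge n/k$, then a $(k,\theta)$-chain exists with probability at most $C^k\rho^{q/2}\big(n/(k\theta^q)\big)^{c_0k}$.
\end{lemma}
\begin{proof}
There are at most $2^k$ choices for the sizes $(j_s)$. Condition (b) implies $\sum|b_i|\le2k/\alpha$, so there are at most $2^{k+2k/\alpha}$ choices for the list of integers. Fix the sizes and the list, and put $l_s=j_{s+1}-j_s\le j_s$. There are at most $n\prod_{s<S}(en/l_s)^{l_s}$ choices for the sets.

For fixed sets, condition (c) has probability at most $\rho^{q/2}\theta^{-q}$. Given $(X_i)_{i\in J_s}$, the vector $w_s$ is fixed, and the observations indexed by $J_{s+1}\setminus J_s$ are i.i.d.\ copies of $X$. By Markov's inequality, each of them satisfies (d) with probability at most $(8/(\alpha\theta))^q(k/j_s)^{q/2}$. Conditioning successively and summing over the sets gives the bound
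$$k\,\rho^{q/2}\Big(\frac n{k\theta^q}\Big)^{j_S}\ \prod_{s<S}\Big[e\Big(\frac8\alpha\Big)^q\,\frac k{l_s}\Big(\frac k{j_s}\Big)^{q/2}\Big]^{l_s}.$$
Since $x\log(1/x)\le\sqrt x$ on $(0,1]$, both $l_s\log(k/l_s)$ and $l_s\log(k/j_s)$ are at most $\sqrt{j_sk}$. By (a), we have $\sum_{s<S}\sqrt{j_sk}\le Ck$, and so the product is at most $C^k$. The lemma follows because $j_S>c_0k$ and $n/(k\theta^q)\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}: noise at many scales}\label{app:1}
We may assume $q\le4$, and all constants in this section depend only on $q$. Let $W=\sum_i\ve_iX_iX_i^\top$. By symmetrization, it suffices to show that $\E\|W\|\op\le C(\sqrt{nM}+M)$. If $M\le1$, then
$$\E\|W\|\op\le\E\Big(\sum_i\|X_i\|_2^4\Big)^{1/2}\le\sqrt{M\cdot n\,\E\|X\|_2^2}\le\sqrt{nM}.$$
So assume $M>1$, and put $r=100M$. By Lemma~\ref{lem:HJ}, it is enough to prove that $\|W\|\op\le C(\sqrt{nr}+r)$ with probability at least $0.97$.

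Replace each $X_i$ by $X_i1\{\|X_i\|_2^2\le r\}$. This preserves Assumption~\ref{A}, and it changes the sample with probability at most $0.01$. Let $\beta=1-2/q$, and apply Proposition~\ref{prop:key} to the truncated vectors with $\rho=r$, $\nu=\beta/5$ and $\delta=0.01$. From now on, fix a sample for which its conclusion holds. By Markov's inequality, it remains to show that
\begin{equation}\label{eq:goal}
\E_\ve\|W\|\op\le C(\sqrt{nr}+r).
\end{equation}
If $n\le r$, then $\|W\|\op\le F(r)\le Cr$. We therefore assume that $D=n/r>1$.

\subsection{Counting large marginals}
We claim that for all integers $k\ge0$,
\begin{equation}\label{eq:F}
F(k)\le C\big(rD^{1/4}+n(k/n)^\beta\big).
\end{equation}
For $k\ge r^\nu$, this follows directly from Proposition~\ref{prop:key}. Suppose that $k<r^\nu$. If $D\ge r^{4\nu}$, then $F(k)\le kr\le rD^{1/4}$. Otherwise $n\le r^{1+4\nu}$, and $F(k)\le F(r^\nu)\le C(r+r^{2/q+5\nu})=2Cr$.

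Let $N(t)=\max_{\|u\|_2\le1}\#\{i:|\ip{X_i}u|>t\}$. Then $t^2N(t)\le F(N(t))$. By considering which term in \eqref{eq:F} is the larger one, we obtain
\begin{equation}\label{eq:N}
t^2N(t)\le C\big(rD^{1/4}+nt^{2-q}\big).
\end{equation}

\subsection{Decomposition into levels}
Let $J=\lceil\log_2(D)/(4\beta)\rceil\ge1$ and $\tau_j=4j2^j$. For $\|u\|_2\le1$, write $a_i=\ip{X_i}u$, and let $w_1,\dots,w_J$ be independent with $w_j\sim N(u,4^jr^{-1}I_p)$. Thus $\ip{X_i}{w_j}-a_i$ is a centered Gaussian variable with variance at most $4^j$.

Define the level of $i$ as the largest $j\in[J]$ with $|\ip{X_i}{w_j}|>\tau_j$, or as $0$ if there is none. Let $I_j$ be the set of indices of level $j$, and let $\pi_{ij}=\P_w(i\in I_j)$, which depends on $u$. Since $\sum_j\pi_{ij}=1$ and $W$ has a symmetric distribution,
\begin{equation}\label{eq:dec}
\E_\ve\|W\|\op\le2\,\E_\ve\sup_{\|u\|_2\le1}u^\top Wu\le2\sum_{j=0}^J\Gamma_j,\qquad\Gamma_j=\E_\ve\sup_{\|u\|_2\le1}\sum_i\ve_i\pi_{ij}a_i^2 .
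\end{equation}
Because $\tau_j-2^j\ge2j2^j$ for $j\ge1$, the Gaussian tail bound gives
\begin{equation}\label{eq:small}
\pi_{ij}\le2e^{-2j^2}\qquad\text{whenever }|a_i|\le2^j,
\end{equation}
and this is trivially true for $j=0$.

\emph{The top level.} By \eqref{eq:N} and \eqref{eq:small}, we have $\E_w|I_J|\le N(2^J)+2ne^{-2J^2}\le Cn4^{-J}$. Using \eqref{eq:F}, Jensen's inequality, and the choice of $J$,
$$\Gamma_J\le\sup_u\E_wF(|I_J|)\le C\big(rD^{1/4}+n4^{-J\beta}\big)\le C\sqrt{nr}.$$

\emph{The levels $j<J$.} Let $w',w''\sim N(u,4^jr^{-1}I_p)$ be independent of each other and of $(w_l)$. Define
$$Y_i=1\{i\in I_j\}\ip{X_i}{w'}\ip{X_i}{w''}.$$
This is a fixed function of $\mathbf w=(w',w'',(w_l)_{l\ge j\vee1})$. If $Q_u$ denotes the law of $\mathbf w$, then
$$\int Y_i\,dQ_u=\pi_{ij}a_i^2,\qquad\int Y_i^2\,dQ_u\le\pi_{ij}(a_i^2+4^j)^2,\qquad\mathrm{KL}(Q_u\|Q_0)\le2r4^{-j}.$$
Let $V_j=\sup_u\sum_i\pi_{ij}(a_i^2+4^j)^2$. For $\lambda>0$, apply Lemma~\ref{lem:DV} to $f=\lambda\sum_i\ve_iY_i-\frac{\lambda^2}2\sum_iY_i^2$. Since $\E_\ve e^f\le1$, Jensen's inequality gives $\E_\ve\log\int e^fdQ_0\le0$. Hence $\Gamma_j\le\lambda V_j/2+2r4^{-j}/\lambda$, and optimizing over $\lambda$ yields
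\begin{equation}\label{eq:gam}
\Gamma_j\le2\sqrt{r4^{-j}V_j}.
\end{equation}

To bound $V_j$, we show that every index satisfies
\begin{equation}\label{eq:each}
\pi_{ij}(a_i^2+4^j)^2\le C(j+1)^416^j .
\end{equation}
This is immediate if $|a_i|\le2\tau_{j+1}$. Otherwise, the event $i\in I_j$ forces $|\ip{X_i}{w_{j+1}}-a_i|>|a_i|/2$. By Markov's inequality for the fourth moment, this has probability at most $C16^j/a_i^4$, which proves \eqref{eq:each}. Combining \eqref{eq:small}, \eqref{eq:each} and \eqref{eq:N},
$$4^{-j}V_j\le C(j+1)^4\,4^j\big(N(2^j)+ne^{-2j^2}\big)\le C(j+1)^4\big(rD^{1/4}+n2^{-j(q-2)}\big).$$
Since $q>2$ and $J\le C(1+\log D)$, it follows from \eqref{eq:gam} that
$$\sum_{j<J}\Gamma_j\le CJ^3rD^{1/8}+C\sqrt{nr}\sum_{j\ge0}(j+1)^22^{-j(q-2)/2}\le C\sqrt{nr}.$$
Together with \eqref{eq:dec}, this proves \eqref{eq:goal}.\qed

\section{Proof of Theorem~\ref{thm:2}: noise at one scale}\label{app:2}
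Constants in this section depend only on $(m,q)$. Put $\theta=(n/r)^{1/q}$, so that $n\theta^{m-q}=r\theta^m=n(r/n)^{1-m/q}$. We will show that
\begin{equation}\label{eq:goal2}
\P\big(n\Delta_{n,m}>C(M_m+r\theta^m)\big)\le1/50 .
\end{equation}
This suffices, for the following reason. Equip symmetric tensors with the norm $\|T\|=\sup_{\|u\|_2\le1}|\ip T{u^{\otimes m}}|$, and let $(X_i')$ be an independent copy of the sample. By Jensen's inequality, $n\,\E\Delta_{n,m}$ is at most the expected norm of $\sum_i(X_i^{\otimes m}-X_i'^{\otimes m})$. By \eqref{eq:goal2}, this norm exceeds $2C(M_m+r\theta^m)$ with probability at most $1/25$, so Lemma~\ref{lem:HJ} gives the theorem.

Below, we discard five events, each of probability at most $\delta=1/250$. We again write $a_i=\ip{X_i}u$.

\subsection{Large marginals}
Apply Proposition~\ref{prop:key} with $\rho=r$ and $\nu=\frac2m(1-\frac mq)$, and use Markov's inequality to ensure that $R^m\le M_m/\delta$. On these two events, we claim that there is a constant $C_1\ge1$ such that $\tau=C_1\theta^m$ satisfies
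\begin{equation}\label{eq:peak}
\sup_{\|u\|_2\le1}\sum_i\big(|a_i|^m-\tau\big)_+\le C(M_m+r\theta^m).
\end{equation}
If $m=2$, the left side is at most $\max_k(F(k)-k\tau)$. Since $F(k)\le F(k\vee r)\le C(R^2+(k+r)\theta^2)$, the claim follows by taking $C_1\ge C$.

If $m\ge3$, let $a_k^*$ be the $k$th largest of the numbers $|a_i|$. Then $(a_k^*)^2\le F(k\vee r^\nu)/k$. Because $n^{m/q}r^{\nu m/2}=r\theta^m$, there is a constant $C_1\ge1$ with
$$(a_k^*)^m\le C_1(R^m+r\theta^m)k^{-m/2}+C_1(n/k)^{m/q}.$$
The first term is summable in $k$. The second is at most $\tau$ when $k\ge r$, and its sum over $k<r$ is at most $Cr\theta^m$ because $m<q$. This proves \eqref{eq:peak}.

\subsection{The truncated process}
Let $g_1,\dots,g_m$ be independent $N(0,I_p)$ vectors, and let $Q_u$ be the law of $\mathbf w=(u+g_l/\sqrt r)_{l\le m}$. Then $\mathrm{KL}(Q_u\|Q_0)\le mr/2$. Define
$$Y_i=\prod_{l=1}^m\ip{X_i}{w_l},\qquad U_i=\frac1m\sum_{l=1}^m|\ip{X_i}{g_l}|^mr^{-m/2}.$$
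We have $\E_gY_i=a_i^m$ and $|Y_i|\le2^{m-1}(|a_i|^m+U_i)$. The variable $U_i$ does not depend on $u$, and $\E U_i^{q/m}\le C$ by the definition of $r$.

Let $\phi$ clip its argument to $[-B,B]$, where $B=2^m\tau$. Then
\begin{equation}\label{eq:clip}
|a_i^m-\E_g\phi(Y_i)|\le2^{m-1}\Big[(|a_i|^m-\tau)_++\E_g(U_i-\tau)_+\Big].
\end{equation}
Since $(x-\tau)_+\le x^{q/m}\tau^{1-q/m}$ for $x\ge0$, both terms in the brackets have expectation at most $C\theta^{m-q}$. Outside a third event, Markov's inequality gives $\sum_i\E_g(U_i-\tau)_+\le Cr\theta^m$. Let $\xi_i(\mathbf w)=\phi(Y_i)-\E_X\phi(Y_i)$. Combining these facts with \eqref{eq:peak} and \eqref{eq:clip},
\begin{equation}\label{eq:red}
n\Delta_{n,m}\le C(M_m+r\theta^m)+\sup_{\|u\|_2\le1}\Big|\int\sum_i\xi_i\,dQ_u\Big| .
\end{equation}

Put $\lambda=1/(2B)$ and $v(\mathbf w)=\E_X\phi(Y_1)^2$. Since $|\lambda\xi_i|\le1$, and $e^x\le1+x+x^2$ for $|x|\le1$, the two variables
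$$Z_\pm=\int\exp\Big(\pm\lambda\sum_i\xi_i-n\lambda^2v\Big)dQ_0$$
have expectation at most $1$. Outside two more events, $Z_\pm\le1/\delta$. Also, the condition $q\le2m$ gives
$$\int v\,dQ_u\le B^{2-q/m}\,\E|Y_1|^{q/m}\le CB^{2-q/m}.$$
By Lemma~\ref{lem:DV}, the supremum in \eqref{eq:red} is therefore at most
$$CnB^{1-q/m}+2B\big(mr/2+\log(1/\delta)\big)\le Cr\theta^m .$$
This proves \eqref{eq:goal2}.\qed

\section{Proofs for Section~\ref{sec:cov}}\label{app:cor}
\begin{proof}[Proof of Corollary~\ref{cor:trade}]
Assume $0<R_s<\infty$, and choose $q'\in(2,q)$ so that $\gamma=s(1/q'-1/q)>1$. Let $X^{(0)}=X1\{\|X\|_2\le R_s\}$, and for $j\ge1$ let $X^{(j)}=X1\{2^{j-1}R_s<\|X\|_2\le2^jR_s\}$. Then $XX^\top=\sum_jX^{(j)}X^{(j)\top}$.

By the inequalities of H\"older and Markov, $X^{(j)}$ satisfies Assumption~\ref{A} with exponent $q'$ and constant $L2^{-(j-1)\gamma}$. The quantities $M^{(j)}=\E\max_i\|X_i^{(j)}\|_2^2$ satisfy $M^{(j)}\le4^jR_s^2$. They also satisfy $\sum_jM^{(j)}\le7M$, because a nonempty level $j\ge1$ has $4^jR_s^2<4R^2$. Apply Theorem~\ref{thm:1} to each $X^{(j)}$, and sum over $j$.
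\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
Let $Y_i=X_iX_i^\top-I_p$. Since $p\ge2$, we have $\|Y_i\|\op\ge\|X_i\|_2^2/2$. By symmetrization, $n\,\E\Delta_n\ge\frac12\E\|\sum_i\ve_iY_i\|\op$. By Jensen's inequality, the last expectation is at least $\E\max_i\|Y_i\|\op\ge M/2$. By the Khintchine--Kahane inequality, it is also at least
$$\frac1{\sqrt{2p}}\,\E\Big(\sum_i\|Y_i\|_F^2\Big)^{1/2}\ge\sqrt{\frac n{2p}}\ \E\|Y_1\|_F\ge\sqrt{\frac{np}8}.$$
This proves the lower bound. For $q=4$, the upper bound is Theorem~\ref{thm:2} with $r=p$ when $n\ge p$. When $n<p$, it follows from Theorem~\ref{thm:1}, since $M\ge p>n$. The bounded case follows from Theorem~\ref{thm:1} and $M\le Kp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $X=\theta\zeta\sigma$, where $\theta=(n/(ap))^{1/q}$, the variable $\zeta$ is Bernoulli with mean $ap/n$, and $\sigma$ is independent and uniform on $\{\pm1\}^p$. Then $\|\ip Xu\|_{L_q}\le3^{1/4}$ for unit $u$, the matrix $\Sigma$ is diagonal, and $M\le\theta^2p$.

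Let $k$ be the number of nonzero observations. Given $k$, each off-diagonal entry in the first column of $n(\widehat\Sigma-\Sigma)$ is $\theta^2$ times a sum of $k$ independent signs. Its expected absolute value is at least $\theta^2\sqrt{k/2}$. Since $\E k=ap\ge1$, H\"older's inequality gives $\E\sqrt k\ge(\E k)^{3/2}(\E k^2)^{-1/2}\ge\sqrt{ap/2}$. Comparing the $\ell_2$ and $\ell_1$ norms of these $p-1$ entries, we obtain
$$n\,\E\Delta_n\ge\tfrac12\theta^2\sqrt{ap(p-1)}\ge\tfrac13\theta^2p\sqrt a,$$
which implies both bounds.
\end{proof}

\section{Background results}\label{app:bg}
\begin{lemma}[Variational formula; {\cite[Section 4.9]{BLM}}]\label{lem:DV}
If $Q$ and $P$ are probability measures and $f$ is $Q$-integrable, then
$$\int f\,dQ\le\mathrm{KL}(Q\|P)+\log\int e^f\,dP .$$
The divergence is additive over product measures, and $\mathrm{KL}(N(u,\sigma^2I_p)\|N(0,\sigma^2I_p))=\|u\|_2^2/(2\sigma^2)$.
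\end{lemma}

\begin{lemma}[Hoffmann-J{\o}rgensen; {\cite[Proposition 6.8]{LT}}]\label{lem:HJ}
Let $Y_1,\dots,Y_n$ be independent symmetric random vectors in a finite-dimensional normed space. If $\P(\|\sum_iY_i\|>t)\le1/24$, then
$$\E\Big\|\sum_iY_i\Big\|\le6\,\E\max_i\|Y_i\|+6t .$$
\end{lemma}

We also use the following two facts from \cite[Chapters 4 and 6]{LT}. For independent centered vectors $Y_i$, the quantities $\E\|\sum_iY_i\|$ and $\E\|\sum_i\ve_iY_i\|$ are within a factor of $2$ of each other. For fixed vectors $y_i$ in a Euclidean space, $\E\|\sum_i\ve_iy_i\|_2\ge(\frac12\sum_i\|y_i\|_2^2)^{1/2}$.

\end{document}
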